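\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}\newcommand{\im}{\mathrm i}
\newcommand{\cJ}{\mathcal J}\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}\newcommand{\cS}{\mathcal S}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\nor}[1]{|\!|\!|#1|\!|\!|}

\title{Non relativistic limit of the nonlinear Klein--Gordon equation in any dimension:\\ uniform in time convergence of quasi periodic solutions}
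\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the cubic Klein--Gordon equation on $\T^d$, with $d$ arbitrary. For a generic finite set of Fourier modes and every large speed of light $c$, we construct quasi periodic solutions which, once the rest phase is removed, stay \emph{for all times} at distance of order $c^{-2}$ from quasi periodic solutions of the cubic NLS. The rate is sharp and holds in all Sobolev norms. The NLS solutions do not depend on $c$, and almost every one of them is a uniform in time limit of Klein--Gordon solutions as $c\to\infty$ along a set of density one. Earlier results of this kind on a compact domain concern the circle. The proof rests on a multiscale analysis which is uniform in $c$.
\end{abstract}

\tableofcontents

\section{Main result}

This paper deals with the limit $c\to\infty$, over the whole time axis, of the Klein--Gordon (KG) equation
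\begin{equation}\label{KG}
\frac1{c^2}u_{tt}-\Delta u+c^2u+a_1u^3=0,\qquad a_1=\pm1,
\end{equation}
for a real function $u$ on $\R\times\T^d$, in any dimension $d\ge1$. The limit equation is the cubic NLS
\begin{equation}\label{NLS}
\im\varphi_t=-\frac12\Delta\varphi+\frac34a_1|\varphi|^2\varphi ,
\end{equation}
and the two are compared through the variable
\begin{equation}\label{psi}
\psi:=\frac1{\sqrt2}\Big((1-c^{-2}\Delta)^{1/4}u+\im\,(1-c^{-2}\Delta)^{-1/4}\frac{u_t}{c^2}\Big).
\end{equation}

Our solutions bifurcate from $N\geq1$ modes $\cJ=\{j_1,\dots,j_N\}\subset\Z^d$. For $k\in\Z^N$ we put
\[
Kk:=\sum_ik_ij_i,\qquad q(k):=\sum_ik_i,\qquad |k|:=\sum_i|k_i|,
\]
and we call $q(k)$ the \emph{charge} of $k$.

\begin{definition}\label{generic}
The set $\cJ$ is \emph{generic} if there is no set of $N+1$ points of $\Z^N$, with the same charge and diameter at most $4N$, on which $k\mapsto|Kk|^2$ coincides with an affine function.
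\end{definition}

Non generic $N$-tuples lie in the zero set of a nonzero polynomial (Lemma \ref{lem:gen}), so they have density zero. The squared amplitudes of the modes will be $\e\xi_i$, with $\xi\in\Xi:=[1/2,3/2]^N$. The corresponding frequencies are
\begin{equation}\label{freq}
\omega_i(\xi):=\frac{|j_i|^2}2+\e(A\xi)_i,\qquad (A\xi)_i:=\frac{3a_1}4\Big(2\sum_l\xi_l-\xi_i\Big),\qquad \Omega_i(\xi):=c^2+\omega_i(\xi).
\end{equation}
The matrix $A$ is symmetric and invertible. Functions on $\T^d$ are measured in the Gevrey norm
\[
\nor{f}:=\sum_{n\in\Z^d}|\hat f(n)|\,e^{\varrho|n|^{1/2}},\qquad \varrho:=\tfrac12\max(1,|j_1|,\dots,|j_N|)^{-1/2},
\]
which controls every Sobolev norm.

\begin{theorem}\label{main}
Let $d,N\ge1$ and let $\cJ$ be generic. There is $\varsigma=\varsigma(d,N)>0$, and for every $\eta>0$ there are $\e_*,C>0$, with the following property. For $\e\in(0,\e_*)$ there are a measurable set $\cG\subset\Xi$ and, for every $c\ge\e^{-2}$, a measurable set $\cG_c\subset\cG$ such that
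\begin{equation}\label{measure}
|\Xi\setminus\cG|\le\eta,\qquad |\cG\setminus\cG_c|\le e^{-(\log c)^\varsigma},
\end{equation}
and:
\begin{itemize}
\item[(i)] for $\xi\in\cG$, equation \eqref{NLS} has a quasi periodic solution $\varphi_\xi$ with the rationally independent frequencies $\omega(\xi)$, and
\[
\sup_{t\in\R}\,\nor{\varphi_\xi(t)-\textstyle\sum_i\sqrt{\e\xi_i}\,e^{\im(j_i\cdot x-\omega_it)}}\le C\e ;
\]
\item[(ii)] for $\xi\in\cG_c$, equation \eqref{KG} has a real quasi periodic solution with the rationally independent frequencies $\Omega(\xi)$, whose variable \eqref{psi} satisfies
\begin{equation}\label{rate}
\frac{\e^{3/2}}{C\,c^2}\le\sup_{t\in\R}\,\nor{e^{\im c^2t}\psi_{c,\xi}(t)-\varphi_\xi(t)}\le\frac{C}{\e^{1/2}c^2}.
\end{equation}
\end{itemize}
\end{theorem}

Neither $\cG$ nor $\varphi_\xi$ depends on $c$, so we can pass to the limit towards a prescribed NLS solution.

\begin{corollary}\label{cor}
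For almost every $\xi\in\cG$, the set $\{c:\xi\in\cG_c\}$ has density one at infinity. As $c\to\infty$ in this set,
\[
\sup_{t\in\R}\,\nor{e^{\im c^2t}\psi_{c,\xi}(t)-\varphi_\xi(t)}\longrightarrow0 .
\]
\end{corollary}

\subsection{The role of the dimension}

Three difficulties appear when $d\ge2$.

First, \eqref{NLS} is completely resonant and is no longer integrable. Its linearization along a small torus is not diagonal, even at leading order.

Second, the dispersion relation is a paraboloid at wave numbers $|n|\ll c$ and a cone at $|n|\gg c$. Clusters of small divisors must be controlled across this transition, with constants independent of $c$.

Third, \eqref{KG} is not Gauge invariant. An even number $q\ge4$ of oscillations of frequency close to $c^2$ can resonate with two modes having $|n|\approx c\sqrt{q^2/4-1}$. These modes fill spherical shells, and they are too numerous to be avoided one by one. They also enter the linearized operator with opposite signs, which destroys its monotonicity with respect to a frequency shift. We show that on the shells monotonicity is restored if one \emph{dilates} the vector $\Omega$. This depends on an inequality between explicit constants, valid for all $N$ and for both signs of $a_1$ (Lemma \ref{lem:mixed}).

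\subsection{Discussions}

Convergence of \eqref{KG} to NLS on bounded time intervals is classical \cite{Ts,MNO,MN}; see \cite{FS,Pa} for higher order expansions and longer times. On $\R^d$, dispersion gives access to the scattering operator \cite{Na}.

On a compact domain, the first result uniform for $t\in\R$ is due to Bambusi, Belloni and Giuliani \cite{BBG}, and it is the starting point of this work. They treat \eqref{KG} on the circle, and the idea of pairing KG and NLS tori with exactly the same slow frequencies is theirs. Cong, Li and Wu \cite{CLW} consider almost periodic solutions in the presence of a convolution potential. Belloni \cite{Be} treats two-frequency tori of the complex equation, and obtains convergence to a fixed NLS solution along a subsequence of values of $c$. All these papers are one dimensional and use second Melnikov conditions.

Theorem \ref{main} removes the restriction on the dimension. It also gives the sharp rate with no loss of derivatives, and a fixed limit along a set of density one. For $d=1$ it does not contain the theorem of \cite{BBG}, which allows every $\cJ$ with $N\ge3$, a wider range of $c$, and analytic norms. We do not prove linear stability.

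For $d\geq2$, quasi periodic solutions of wave equations were constructed by Bourgain \cite{Bo} with a Fourier multiplier, by Berti and Bolle \cite{BB3} with a generic potential, and by Wang \cite{W2} with a smoothed nonlinearity. None of these results covers \eqref{KG}, even at fixed $c$. Statement (i) is known for generic sets of modes \cite{GXY,PP,W1}. We prove it again because we need estimates on the linearized NLS operator.

Our method belongs to the Craig--Wayne--Bourgain approach \cite{CW,Bo}. From \cite[Chapters 14, 19, 20]{Bo} we take the shifted operators, the use of Cartan's estimate, the removal of double resonances, and the separation of singular sites under a quadratic Diophantine condition. Chains with multiplicity and the variation of eigenvalues are used as in \cite{BB1,BB2}. The finite blocks produced by generic modes, and the parity argument for their determinants, go back to \cite{PP,W1}. What is new is the uniformity in $c$: the chain lemma across the two regimes, the treatment of the shells, and the choice of exceptional sets which do not depend on $c$ at scales below $\log c$.

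\medskip\noindent\textbf{Notations.}
\begin{itemize}
\item $\Gamma$ and $\Gamma_1$ are the sets of $k\in\Z^N$ with even and odd charge, and $B_R:=\{h\in\Gamma:|h|\le R\}$. The vectors $e_i$ are the standard basis, and $\delta_k$ is the indicator of $\{k\}$.
\item For a sequence $f$ on $\Z^N$ we put $\|f\|_\rho:=\sum_k|f(k)|e^{\rho|k|^{1/2}}$. These are algebra norms for the convolution. We write $\|f\|$ for the $\ell^1$ norm $\|f\|_0$ and for the associated operator norm. A sequence is \emph{even} if $f(-k)=f(k)$.
\item In the proofs, constants $C$ depend only on $\cJ$. We choose in this order: a large integer $b=b(d,N)$, a large scale $r_0=r_0(\cJ,\eta)$, and a small $\e$. Then $c\ge\e^{-2}$ is arbitrary. Inequalities which follow from these choices are used without comment.
\end{itemize}

\section{Structure of the equations}

\subsection{The equations on the lattice}

We look for solutions of \eqref{KG} of the form
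\begin{equation}\label{ansatz}
u(t,x)=\sqrt\e\sum_{k\in\Gamma_1}U(k)e^{\im(Kk\cdot x-\Omega\cdot k\,t)},
\end{equation}
with $U$ real and even. Put $F(s,n):=|n|^2+c^2-s^2/c^2$ and, with $q=q(k)$,
\[
F_\infty(k):=|Kk|^2-2q\,\omega\cdot k,\qquad
F_c(k):=F(\Omega\cdot k,Kk)=F_\infty(k)+c^2(1-q^2)-\frac{(\omega\cdot k)^2}{c^2}.
\]
Then \eqref{KG} becomes
\[
\cF_c(U):=\e^{-1}F_cU+a_1\,U*U*U=0 .
\]
Let $\Pi$ be the restriction to the charges $\pm1$. If $U=\Pi U$ is real, even, and solves
\[
\cF_\infty(U):=\e^{-1}F_\infty U+a_1\Pi(U*U*U)=0,
\]
then a solution of \eqref{NLS} is given by
\begin{equation}\label{ansatzNLS}
\varphi(t,x)=\sqrt{2\e}\sum_{q(k)=1}U(k)e^{\im(Kk\cdot x-\omega\cdot k\,t)} .
\end{equation}
With $W=3a_1U*U$, which is supported in $\Gamma$, the linearized operators are
\[
L_c=\e^{-1}F_c+W*{},\qquad L_\infty=\Pi(\e^{-1}F_\infty+W*{})\Pi .
\]
When $c=\infty$, only sites of charge $\pm1$ are considered.

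For finite $c$ and $(s,n)\in\R\times\Z^d$, the \emph{shifted operator} acts on sequences on $\Gamma$ by
\[
\cL(s,n)f(h):=\e^{-1}F_h\,f(h)+(W*f)(h),\qquad F_h:=F(s_h,n_h),\quad s_h:=s+\Omega\cdot h,\quad n_h:=n+Kh.
\]
It is symmetric. Moving a site $h$ to the origin turns $\cL(s,n)$ into $\cL(s_h,n_h)$, and moving $k\in\Gamma_1$ to the origin turns $L_c$ into $\cL(\Omega\cdot k,Kk)$. We call $n_h$ the \emph{fiber} of $h$, and the sign of $s_h$ the \emph{sign} of $h$. The restriction of $\cL$ to a finite set $\Lambda$ is denoted $\cL_\Lambda$.

Put $w(n):=\sqrt{1+|n|^2/c^2}$ and $\lambda(n):=c^2w(n)$. Then $|\nabla\lambda|\le c$ and
\begin{equation}\label{shell}
|F(s,n)|\ge w(n)\,\big||s|-\lambda(n)\big| .
\end{equation}
Since $s_h-s_{h'}=c^2q(h-h')+\omega\cdot(h-h')$, any two sites satisfy
\begin{align}
c^2|q(h-h')|&\le C\big(c|h-h'|+|F_h|+|F_{h'}|\big)&&\text{(same sign)},\label{same}\\
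c^2|q(h-h')|&=\lambda(n_h)+\lambda(n_{h'})+O\big(|h-h'|+|F_h|+|F_{h'}|\big)&&\text{(opposite signs)}.\label{opp}
\end{align}

\subsection{Singular sites}

Two sites are \emph{adjacent} if their distance is $2$. The resonant set of the NLS is
\[
\cS:=\Big\{k:\ q(k)=\pm1,\ |Kk|^2=q(k)\textstyle\sum_ik_i|j_i|^2\Big\}.
\]

\begin{lemma}\label{lem:sing}
There is $\chi=\chi(\cJ)\in(0,1)$ with the following property. Call a site $h$ \emph{singular} if $|F_h|\le\chi$. For all $(s,n,\xi)$:
\begin{itemize}
\item[(a)] no $N+1$ singular sites have the same charge and diameter at most $4N$;
\item[(b)] each connected component of the singular set has at most $2N$ sites.
\end{itemize}
The same holds for the set $\cS$.
\end{lemma}

\begin{proof}
Let $S\ni h_0$ be a set of $N+1$ sites with the same charge and diameter at most $4N$. By genericity there are integers $\mu_h$, $h\in S$, with $\sum\mu_h=0$, $\sum\mu_hh=0$ and $\sum\mu_h|Kh|^2\ne0$. Up to translation there are finitely many such $S$, so we may take $|\mu_h|\le C$. On $S$, the function $F_h$ is the sum of an affine function and of $|Kh|^2-(\omega\cdot(h-h_0))^2/c^2$. Hence $|\sum\mu_hF_h|\ge1/2$, which gives (a) for small $\chi$.

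A connected set of $2N+1$ singular sites has diameter at most $4N$ and contains $N+1$ sites of the same sign. By \eqref{same} these have the same charge, contradicting (a). For $\cS$, note that $|Kk|^2$ is affine on each of its two charges.
\end{proof}

\subsection{The unperturbed torus}

Put $U^\circ:=\sum_i\sqrt{\xi_i/2}\,(\delta_{e_i}+\delta_{-e_i})$ and $W^\circ:=3a_1U^\circ*U^\circ$. Then $W^\circ$ is supported in $B_2$, and
\begin{equation}\label{W0}
W^\circ(0)=3a_1\sum_i\xi_i,\qquad W^\circ(\pm e_i\pm e_l)=3a_1\sqrt{\xi_i\xi_l}\ \ (i\ne l),\qquad W^\circ(\pm2e_i)=\tfrac32a_1\xi_i .
\end{equation}
For a component $\cC$ of $\cS$, let $M_\cC(\xi)$ be the restriction of $\e^{-1}F_\infty+W^\circ*$ to $\cC$. The set $\cC_0:=\{\pm e_i\}\subset\cS$ is connected and has $2N$ sites, so it is a component.

\begin{lemma}\label{lem:blocks}
The matrices $M_\cC$ do not depend on $\e$. If $\cC\ne\cC_0$, then $\det M_\cC$ is a nonzero polynomial in the $\sqrt{\xi_i}$. The matrix $M_{\cC_0}$ is invertible on even vectors for all $\xi\in\Xi$.
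\end{lemma}

\begin{proof}
By \eqref{freq} and \eqref{W0}, the matrix $\frac2{3a_1}M_\cC$ has diagonal entries $q(k)\,\xi\cdot k$. Its other nonzero entries are $2\sqrt{\xi_i\xi_l}$ for sites differing by $\pm e_i\pm e_l$, and $\xi_i$ for sites differing by $\pm2e_i$. If the last case does not occur, then at $\xi=(1,\dots,1)$ the matrix is the identity modulo $2$, so its determinant is nonzero.

Suppose instead that $k$ and $k-2e_i$ belong to $\cC$. Adding their defining relations gives $|Kk|^2+|Kk-2j_i|^2=2|j_i|^2$, that is $Kk=j_i$. Then $h:=k-e_i$ satisfies $q(h)=0$, $Kh=0$ and $\sum h_l|j_l|^2=0$. Thus $h+\cC_0\subset\cS$, and $\cC=h+\cC_0$ by Lemma \ref{lem:sing}. The matrix is
\[
\begin{pmatrix}P+\xi\cdot h&P\\P&P-\xi\cdot h\end{pmatrix},\qquad P_{il}:=\sqrt{\xi_i\xi_l}\,(2-\delta_{il}).
\]
Its determinant is $(-1)^N(\xi\cdot h)^{2N}$, a nonzero polynomial if $h\neq0$. For $h=0$ it acts on even vectors as $2P$, which is invertible.
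\end{proof}

By the choice of $\omega$, the sequence $\cF_\infty(U^\circ)$ vanishes on $\cC_0$. Its support is adjacent to $\cC_0$, hence disjoint from $\cS$, so $|F_\infty|\ge1/2$ there. Therefore
\begin{equation}\label{U0}
U_0:=U^\circ-\e F_\infty^{-1}\cF_\infty(U^\circ)\quad\text{satisfies}\quad\|U_0-U^\circ\|_3+\|\cF_\infty(U_0)\|_3\le C\e .
\end{equation}
This holds holomorphically for $\xi$ in the complex $1/10$-neighborhood of $\Xi$.

\section{The linearized equation}\label{sec:lin}

With $C_0=C_0(d,N)\geq1$ from Lemma \ref{lem:chain}, we fix
\[
\alpha:=\frac1{2C_0+2},\qquad\beta:=\frac\alpha{10},\qquad\kappa:=\frac\beta4,\qquad\vartheta:=\frac\kappa{b^3}.
\]
From the sequence $r_0^{b^i}$, $i\ge0$, we delete the only term lying in $(c^{1/5},c^{b/5}]$, and we call the remaining terms $r_0<r_1<\cdots$. Thus
\[
r_{m+1}\ge r_m^b,\qquad r_{m+2}\le r_m^{b^3},\qquad r_{m+2}\le r_{m-1}^{b^4},
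\]
and the scales below $c^{1/5}$ do not depend on $c$.

In this section and the next, $W$ is any potential of the following class.

\begin{definition}\label{adm}
A family $W(\xi)$, $\xi\in\Xi$, of real even sequences on $\Gamma$ is \emph{admissible} if, for each $R\ge r_0$, the set $\Xi$ is partitioned into cubes $Q$ of side at least $e^{-R^\vartheta}$ with the following property. For each $Q$ there is a family $W^R$ of even sequences on $\Gamma$, holomorphic in the complex $e^{-R^\vartheta}$-neighborhood of $Q$ and real for real $\xi$, such that
\[
\|W^R-W^\circ\|_2+\|\partial_\xi(W^R-W^\circ)\|_2\le\e^{1/2}\ \text{ in this neighborhood},\qquad\|W-W^R\|_2\le e^{-R}\ \text{ on }Q.
\]
\end{definition}

In particular $W$ is Borel and $\|W-W^\circ\|_2\le\e^{1/2}$. We invert operators locally, in the following sense.

\begin{definition}
A site $x$ is \emph{$(r,\theta)$-good} for an operator $L$ if there is a real $g$ supported in $x+B_r$ with
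\[
\|g\|\le e^{r^\beta},\qquad\|Lg-\delta_x\|\le\theta .
\]
It is \emph{$r$-good} if it is $(r,1/4)$-good, and \emph{$r$-bad} otherwise. It is \emph{$r$-perfect} if we can take $\|g\|\le e^{2r^\beta/3}$ and $\theta=e^{-r^\beta}$. A pair $(s,n)$ is \emph{$r$-resonant} if $\cL_{B_r}(s,n)$ has an eigenvalue of modulus at most $e^{-r^\beta/2}$.
\end{definition}

Taking $g=\e\delta_h/F_h$, we see that a site with $|F_h|\ge C_1\e$ is $(r,1/8)$-good, for a suitable constant $C_1$. In particular bad sites are singular. Our aim is the following theorem.

\begin{theorem}\label{thm:lin}
Let $W_\infty$ be admissible and supported in $\{|q|\le2\}$. There is $\Xi_1\subset\Xi$, with $|\Xi\setminus\Xi_1|\le C/r_0$, such that the following holds. Let $c\ge\e^{-2}$ be finite and let $W$ be admissible with
\begin{equation}\label{close}
\|W-W_\infty\|\le c^{-1/2}\quad\text{on }\Xi .
\end{equation}
Then there is $\Xi_1(c)\subset\Xi_1$, with $|\Xi_1\setminus\Xi_1(c)|\le Ce^{-(\log c)^\kappa}$, such that for each $m\ge1$ all sites of
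\[
\cA_m:=\{k\in\Gamma_1:\ 3r_m^\beta\le\log|k|<3r_{m+1}^\beta\}
\]
are $(r_{m+2},1/8)$-good for $L_c$, for all $\xi\in\Xi_1(c)$ outside a set of measure $\exp(-r_{m+2}^\kappa/2)$.
\end{theorem}

The proof is completed in Section \ref{sec:meas}. It goes by induction on two properties of $\xi$:
\begin{itemize}
\item[$(C_r)$] if $(s,n)$ is not $r$-resonant, the origin is $r$-perfect for $\cL(s,n)$;
\item[$(L_r)$] for each $n$, the set of $s$ for which the origin is $r$-bad for $\cL(s,n)$ is covered by at most $r^{N+1}$ intervals of length $\e e^{-r^\kappa}$.
\end{itemize}
By Lemma \ref{lem:compl}, property $(L_r)$ follows from
\begin{equation}\label{LDT}
\big|\{s:\ |F(s,n)|\le C_1\e,\ \text{the origin is not $r$-perfect}\}\big|\le\e e^{-r^\kappa}\qquad\forall n .
\end{equation}
We shall impose the Diophantine conditions
\begin{align}
&|\omega\cdot h|\ge\e r_0^{-1}|h|^{-N}&&\forall h\ne0,\label{D1}\\
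&|\Omega\cdot h|\ge\e r_0^{-1}|h|^{-N}&&\forall h\text{ with }q(h)\ne0,\label{D2}\\
&\Big|p_0c^2-\sum_{i\le l}p_{il}\Omega_i\Omega_l\Big|\ge c^{-2}|p|^{-2N^2-4}&&\text{for all integer }p=(p_0,p_{il})\ne0.\label{D3}
\end{align}

\subsection{The first scales}

\begin{lemma}\label{lem:init}
For all $\xi\in\Xi$, properties $(C_r)$ and $(L_r)$ hold for $r=r_0,r_1,r_2$.
\end{lemma}

\begin{proof}
If the origin is not singular, $g=\e\delta_0/F_0$ shows that it is perfect. Otherwise let $\cC$ be its component, and let $M$ be the restriction to $\cC$ of $\e^{-1}F_h+W^\circ*$. For $g_0$ supported in $\cC$ put
\begin{equation}\label{correct}
g:=g_0-\e F_h^{-1}\,1_{\cC^c}\,(W^\circ*g_0).
\end{equation}
The sites adjacent to $\cC$ are not singular, so $\|g\|\le2\|g_0\|$ and $\|\cL g-Mg_0\|\le C\e^{1/2}\|g_0\|$.

If $(s,n)$ is not $r$-resonant, then $f:=\cL_{B_r}^{-1}\delta_0$ has $\|f\|\le Cr^Ne^{r^\beta/2}$, and $|f|\le C\e\|f\|$ at non singular sites. So $g_0:=1_\cC f$ satisfies $\|Mg_0-\delta_0\|\le C\e^{1/2}\|f\|$. Since $\e$ is chosen after $r_0$, this proves $(C_r)$.

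To prove \eqref{LDT}, we use \eqref{shell} to write $s=\pm\lambda(n)+\e t/w(n)$ with $|t|\le C_1$. We take for $\cC$ the component at $t=0$. As $t$ varies, the numbers $F_h$ with $|h|\le4N+2$ change by $O(\e)$, so \eqref{correct} still applies. Moreover
\[
M(t)=M(0)-2t\,\mathsf S+O(1/c),
\]
where $\mathsf S$ is the diagonal matrix of the signs. The matrix $T:=\mathsf SM(0)/2$ has size at most $2N$, and $\|T-T^*\|\le C$. Hence the off diagonal entries of its triangular Schur form are bounded by $C$. If $t$ is at distance at least $e^{-2r^\kappa}$ from the eigenvalues of $T$, it follows that $\|M(t)^{-1}\|\le Ce^{4Nr^\kappa}$. Then \eqref{correct}, with $g_0=M(t)^{-1}\delta_0$, shows that the origin is perfect.
\end{proof}

\subsection{Separation of the bad sites}

\begin{lemma}\label{lem:collar}
Let $r=r_{m-1}$ and $R=r_{m+2}$. Assume \eqref{D1}--\eqref{D3} and $(L_r)$. For all $(s,n)$:
\begin{itemize}
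\item[(a)] each fiber contains at most $r^{N+1}$ $r$-bad sites of $B_R$;
\item[(b)] if $\cL f=\delta_0$ on $B_R$ for some real, finitely supported $f$ with $\|f\|\le e^{2R^\beta/3}$, then the origin is $R$-perfect.
\end{itemize}
In particular $(C_R)$ holds.
\end{lemma}

\begin{proof}
For distinct $h,h'\in B_R$, conditions \eqref{D1} and \eqref{D2} give $|s_h-s_{h'}|>\e e^{-r^\kappa}$. So (a) follows from $(L_r)$.

For (b), put $D:=R^\alpha$; we have $r^{N+1}\le D$ and $r\le\sqrt D$. Let $\mathfrak B$ consist of the origin and of the $r$-bad sites of $B_R$ which are joined to it by a chain of such sites with steps at most $3D$. By (a) and Lemma \ref{lem:chain}, $\mathfrak B\subset B_{R/4}$. Let $\Lambda$ be the set of sites within $2D$ of $\mathfrak B$. Let $Z_t$ be the set of sites within $t$ of both $\Lambda$ and $\Gamma\setminus\Lambda$.

A site $x\in Z_D$ has distance from $\mathfrak B$ in $(D,3D]$, so it is $r$-good. Its local inverse $g_x$ is supported in $B_R\setminus\{0\}$. Put $E_x:=\cL g_x-\delta_x$. By symmetry of $\cL$,
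\[
f(x)=\langle g_x,\cL f\rangle-\langle E_x,f\rangle=-\langle E_x,f\rangle .
\]
At distance larger than $2\sqrt D$ from $x$ we have $E_x=W*g_x$, and this part has norm at most $Ce^{r^\beta-D^{1/4}}$. Hence
\[
\sup_{Z_t}|f|\le\tfrac14\sup_{Z_{t+2\sqrt D}}|f|+Ce^{r^\beta-D^{1/4}}\|f\|\qquad(t\le D).
\]
Iterating $\lfloor\sqrt D/4\rfloor$ times gives $|f|\le e^{-D^{1/5}}\|f\|$ on $Z_{D/2}$. For $g:=1_\Lambda f$ we obtain
\[
\|\cL g-\delta_0\|\le\sum_{x\in\Lambda,\,y\notin\Lambda}|W(x-y)|\big(|f(x)|+|f(y)|\big)\le CR^Ne^{-D^{1/5}}\|f\| .
\]
Indeed, either $|x-y|>D/2$ and $W(x-y)$ is small, or both points lie in $Z_{D/2}$. Since $D^{1/5}=R^{2\beta}$, this proves (b). To get $(C_R)$, take $f=\cL_{B_R}^{-1}\delta_0$.
\end{proof}

\subsection{High fibers}

At scale $r\ge r_0$, a fiber $n$ is called
\begin{itemize}
\item \emph{low} if $|n|<r^4$;
\item \emph{mixed} if it is not low, $r\le c^{1/2}$ and $3c/2<|n|<cr^2$;
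\item \emph{definite} otherwise.
\end{itemize}
A \emph{slice} is the set of sites of $B_r$ with a given charge.

If $n$ is definite, all singular sites of $B_r$ have the same sign. To see this, consider \eqref{opp}, where $|q(h-h')|$ is an even integer not larger than $2r$. If $|n|\ge cr^2$, the right hand side is too large. This case includes $r>c^{1/2}$. If $r^4\le|n|\le3c/2$, the right hand side lies strictly between $2c^2$ and $4c^2$, which is again impossible. If $n$ is mixed, \eqref{opp} shows that the singular sites of each slice have the same sign.

In the next two lemmas, $\xi$ ranges in a cube $Q$ of Definition \ref{adm} at scale $r$, and the potential is $W^r$. We denote by $\zeta_i$ the ordered eigenvalues of $\cL_\Lambda(s,n)$. Along an analytic path they are piecewise analytic, with derivative $\langle v,\dot\cL_\Lambda v\rangle$ for a suitable unit eigenvector $v$. If $|\zeta_i|\le1$, then
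\begin{equation}\label{conc}
\sum_h|F_h|^2|v(h)|^2\le C\e^2 .
\end{equation}

\begin{lemma}\label{lem:def}
Let $n$ be definite and $\Lambda=B_r$, or let $n$ be mixed and $\Lambda$ a slice. The set of $(s,\xi)$ where some $|\zeta_i|\le1$ is covered by $2\,\#\Lambda$ strips. If $(s,\xi)$ and $(s',\xi')$ lie in the same strip and $|\zeta_i|\le\theta<1$ at both points, then
\[
|s-s'|\le C\e\big(\theta+r|\xi-\xi'|\big).
\]
\end{lemma}

\begin{proof}
The strips are the convex sets $\{|s_h\mp\lambda(n_h)|\le\chi/(3w(n_h))\}$, $h\in\Lambda$. The covering follows from \eqref{conc} and \eqref{shell}. Inside such a strip $h$ is singular, so all singular sites of $\Lambda$ have the sign $\pm$. Along the segment joining the two points, the derivative of $\zeta_i$ is
\[
-\frac2\e\sum_h\frac{s_h}{c^2}\big(s'-s+\e A(\xi'-\xi)\cdot h\big)|v(h)|^2+O(|\xi'-\xi|).
\]
At singular sites $\pm s_h/c^2\ge w(n)/4$. At the other sites $|s_h|/c^2\le2w(n)+|F_h|$. So if $|\zeta_i|\le1$, by \eqref{conc} the latter contribute at most $C\e^2w(n)$ to $\sum c^{-2}|s_h||v(h)|^2$.

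Assume $|s'-s|\ge C'\e r|\xi'-\xi|$ with $C'$ large, since otherwise there is nothing to prove. Then, whenever $|\zeta_i|\le1$, the derivative has a fixed sign and modulus at least $|s'-s|/(C\e)$. Hence $|s'-s|\le C\e\theta$.
\end{proof}

On mixed fibers both signs may occur in $B_r$. We then move $s$ and $\Omega$ together, along the flow
\begin{equation}\label{flow}
(s,\Omega)\longmapsto e^{\e t/c^2}(s,\Omega),
\end{equation}
with $\xi$ determined by \eqref{freq}.

\begin{lemma}\label{lem:mixed}
Let $n$ be mixed and $\Lambda=B_r$. Along \eqref{flow}, $\dot\zeta_i\le-1$ whenever $|\zeta_i|\le1$.
\end{lemma}

\begin{proof}
The derivative of $\e^{-1}F_h$ is $-2s_h^2/c^4\le0$. At a singular site,
\[
s_h^2/c^4=1+|n_h|^2/c^2-F_h/c^2\ge3.2 .
\]
By \eqref{conc}, the diagonal part contributes at most $-6.4+C\e^2$ to $\dot\zeta_i$.

Next, $\dot\xi=A^{-1}\Omega/c^2$, so $\dot\xi_i=\frac4{3a_1(2N-1)}+O(c^{-2})$. By \eqref{W0}, up to $O(c^{-2})$,
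\[
\dot W^\circ(0)=\frac{4N}{2N-1},\qquad\dot W^\circ(e_i-e_l)=\frac2{2N-1}\Big(\sqrt{\xi_i/\xi_l}+\sqrt{\xi_l/\xi_i}\Big)\le\frac{4.8}{2N-1}.
\]
By \eqref{same} and \eqref{opp}, adjacent singular sites have the same charge. By Lemma \ref{lem:sing}(a), each singular site is then adjacent to at most $N-1$ others. Taking row sums, the restriction of $\dot W^\circ*$ to the singular sites has norm at most
\[
\frac{4N+4.8(N-1)}{2N-1}+O(c^{-2})\le4.4+O(c^{-2}).
\]
By \eqref{conc} and Definition \ref{adm}, the remaining terms are $O(\e^{1/2})$. Thus $\dot\zeta_i\le-2+C\e^{1/2}$.
\end{proof}

At small scales the two signs decouple, and no variation of $\xi$ is needed.

\begin{lemma}\label{lem:slice}
Assume \eqref{close}, let $n$ be mixed and $e^{r^\kappa}\le c^{1/20}$. If $(s,n)$ is $r$-resonant, then for some slice $\Lambda$ the matrix $\cL_\Lambda$ has an eigenvalue of modulus at most $e^{-2r^\kappa}$.
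\end{lemma}

\begin{proof}
Let $v$ be a unit eigenvector for the small eigenvalue. By \eqref{conc}, its part on $\{|F_h|>c\}$ has $\ell^2$ norm at most $C/c$. By \eqref{same} and \eqref{opp}, the other sites have at most two charges, and these differ by at least $4$. The part of $W$ on $\{|q|\ge4\}$ has norm at most $c^{-1/2}$. So some slice $\Lambda$ satisfies $\|1_\Lambda v\|_{\ell^2}\ge1/2$ and $\|\cL_\Lambda1_\Lambda v\|_{\ell^2}\le e^{-r^\beta/2}+Cc^{-1/2}$.
\end{proof}

\subsection{Low fibers}

We use Cartan's estimate \cite[Chapter I, Theorem 11]{Le} in the following form. Let $\phi$ be holomorphic for $|t|\le20t_*$, with $|\phi|\le e^H$ and $H\ge1$. Assume $|\phi(t_1)|\ge e^{-H}$ for some $t_1\in[-t_*,t_*]$. Then, with an absolute constant $C$,
\begin{equation}\label{cartan}
\big|\{t\in[-t_*,t_*]:|\phi(t)|<e^{-CHY}\}\big|\le t_*e^{-Y}\qquad\forall\,Y\ge1 .
\end{equation}

\begin{lemma}\label{lem:low}
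Let $r=r_{m-1}$, $r'=r_m$, $R=r_{m+2}$ and $t_*:=e^{-2r^\beta}$. Assume $(L_{r'})$. Let $|n|<R^4$ and $|F(s,n)|\le1$, and suppose that $B_R$ contains at most $R^{\beta/8}$ sites which are $r$-bad for $\cL(s,n)$. Let $L(t):\ell^1(B_{2R})\to\ell^1(\Gamma)$ be holomorphic for $|t|\le20t_*$ and real for real $t$, with
\begin{equation}\label{Lt}
\|L(t)-\cL(s+\e t,n)\|\le e^{-2r'^\beta}.
\end{equation}
Then for $t\in[-t_*,t_*]$ outside a set of measure $t_*e^{-2R^\kappa}$, the operator $1_{B_R}L(t)$ has a real right inverse of norm at most $e^{R^\beta/2}$.
\end{lemma}

\begin{proof}
On $B_{2R}$ we have $\|\cL(s+\e t,n)-\cL(s,n)\|\le CR^4|t|$. Since $CR^Ne^{-r'^\kappa}<t_*$, property $(L_{r'})$ gives $t_1\in[-t_*,t_*]$ such that all sites of $B_R$ are $r'$-good for $\cL(s+\e t_1,n)$.

Let $G$ be the matrix with columns $g_y$, $y\in B_R$, chosen as follows. If $y$ is $r$-good for $\cL(s,n)$, then $g_y$ is the corresponding local inverse. If $y$ is one of the $M\le R^{\beta/8}$ bad sites, then $g_y$ is its local inverse at scale $r'$ for $\cL(s+\e t_1,n)$.

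Consider the square matrix $P(t):=1_{B_R}L(t)G$. Its good columns are within $1/2$ of those of the identity, for all $|t|\le20t_*$. The same is true for its bad columns at $t=t_1$, and these columns have norm at most $X:=2e^{r'^\beta}$ for all $t$.

So the good block of $P(t)$ has an inverse of norm at most $2$. Its Schur complement $S(t)$ is a holomorphic $M\times M$ matrix with $\|S(t)\|\le2X$. Since $\|P(t_1)^{-1}\|\le2$, we have $\|S(t_1)^{-1}\|\le2$, hence $|\det S(t_1)|\ge2^{-M}$.

We apply \eqref{cartan} to $\det S$, with $H=R^{\beta/4}\ge M\log(2X)$ and $Y=2R^\kappa$. Outside the exceptional set, Cramer's rule gives $\|S(t)^{-1}\|\le\exp(CR^{\beta/2})$. The same bound then holds for $GP(t)^{-1}$, which is the required right inverse.
\end{proof}

\section{Measure estimates}\label{sec:meas}

\subsection{The resonant sets}

The gradient of $\omega\cdot h$ with respect to $\xi$ is $\e Ah$. So \eqref{D1} fails on a set of measure at most $C/r_0$. Condition \eqref{D2} can fail only for $|h|\ge c^2/C$, hence on a set of measure at most $C/c^2$. In \eqref{D3} we may assume that some $p_{il}\ne0$. The polynomial then has second derivative of modulus at least $\e^2/C$ in some direction of $\xi$. So \eqref{D3} fails on a set of measure at most $C\sum_p(\e c)^{-1}|p|^{-N^2-2}\le Cc^{-1/2}$.

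For $\sigma=1,2$ we define the set of \emph{double resonances} $\cD_\sigma(c,W,r,R)$. It consists of the $\xi\in\Xi$ for which there are $s$, $n$ and $h\in\Gamma$ such that:
\begin{itemize}
\item $r^2\le|h|\le2R$;
\item the fibers $n$ and $n_h$ are definite at scale $r$ and have modulus at most $2R^4$;
\item both $\cL_{B_r}(s,n)$ and $\cL_{B_r}(s_h,n_h)$ have an eigenvalue of modulus at most $\sigma e^{-r^\beta/2}$.
\end{itemize}

\begin{lemma}\label{lem:double}
If $r\ge r_0$ and $R\le r^{b^4}$, then $|\cD_2(c,W,r,R)|\le e^{-r^\kappa}$.
\end{lemma}

\begin{proof}
We replace $W$ by $W^r$ and the threshold by $\theta:=3e^{-r^\beta/2}$. Fix a cube, $n$, $h$, and for each of the two matrices a strip and an eigenvalue index. There are at most $R^Ce^{Nr^\vartheta}$ choices. Suppose that $(s,\xi)$ and $(s',\xi')$ both realize this choice. Applying Lemma \ref{lem:def} twice and subtracting, we get
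\[
|(\xi-\xi')\cdot Ah|\le C(\theta+r|\xi-\xi'|).
\]
If $\xi-\xi'$ is parallel to $Ah$, then $|\xi-\xi'|\le C\theta$, because $|h|\ge r^2$. By Fubini's theorem each choice contributes a measure at most $C\theta$.
\end{proof}

We define $\Xi_1$ by imposing \eqref{D1} and removing the sets
\begin{equation}\label{refsets}
\cD_2(c_r,W_\infty,r,r^{b^3}),\qquad c_r:=\max(e^r,\e^{-2}),\quad r=r_0^{b^i},\ i\ge0 .
\end{equation}
This set does not depend on $c$ or $W$, and $|\Xi\setminus\Xi_1|\le C/r_0$.

\begin{lemma}\label{lem:indep}
Assume \eqref{close}. If $r_{m-1}\le\log c$, then $\Xi_1\cap\cD_1(c,W,r_{m-1},r_{m+2})=\emptyset$.
\end{lemma}

\begin{proof}
Put $r=r_{m-1}$ and $R=r_{m+2}$. These scales lie below $c^{1/5}$, so $R=r^{b^3}$. Moreover $c\ge c_r$ and $R^9\le c_r^{1/10}$. Let $(s,n,h)$ be a double resonance. Then $B_r$ contains a singular site, so $s=c^2q_0+s_0$ with $q_0$ odd and $|s_0|\le CR^8$. We apply Lemma \ref{lem:change} to the two eigenvectors, with $c'=c_r$ and $W'=W_\infty$. It shows that $(c_r^2q_0+s_0,n,h)$ is a double resonance for $(c_r,W_\infty)$ with $\sigma=2$. So $\xi$ lies in one of the sets \eqref{refsets}.
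\end{proof}

It remains to treat the mixed fibers at large scales.

\begin{lemma}\label{lem:shell}
Let $R\ge r_0$ and $e^{R^\kappa}>c^{1/20}$. For $\xi$ outside a set of measure $e^{-R^\kappa}$, every fiber $n$ which is mixed at scale $R$ satisfies
\begin{equation}\label{resmeas}
\big|\{s:(s,n)\text{ is $R$-resonant}\}\big|\le\e e^{-R^\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$ and a cube $Q$. Let $E$ be the set of $(s,\xi)\in\R\times Q$ for which $\cL_{B_R}$, with potential $W^R$, has an eigenvalue of modulus at most $2e^{-R^\beta/2}$. By Lemma \ref{lem:mixed}, each orbit of \eqref{flow} spends a time at most $CR^Ne^{-R^\beta/2}$ in $E$.

On $E$, some $|s_h|$ is within $C\e$ of $\lambda(n_h)\le Cc^2R^2$. So the region swept out by $E$ during the times $|t|\le1$ has measure at most $C\e R^{N+2}$. For these times the Jacobian of the flow lies in $[1/2,2]$. By Fubini's theorem, $|E|\le C\e R^{2N+2}e^{-R^\beta/2}$.

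We sum over the cubes and over the $O((cR^2)^d)$ mixed fibers, whose number is at most $e^{CR^\kappa}$. Chebyshev's inequality concludes the proof, since $\kappa<\beta$.
\end{proof}

We define $\Xi_1(c)\subset\Xi_1$ by imposing \eqref{D2} and \eqref{D3}, and by removing
\begin{itemize}
\item the sets $\cD_1(c,W,r_{m-1},r_{m+2})$ with $r_{m-1}>\log c$;
\item the sets of Lemma \ref{lem:shell} for the scales $R=r_m$ with $e^{R^\kappa}>c^{1/20}$.
\end{itemize}
Then $|\Xi_1\setminus\Xi_1(c)|\le Ce^{-(\log c)^\kappa}$.

\subsection{The induction on the scales}

\begin{lemma}\label{lem:ind}
Let $\xi\in\Xi_1(c)$. Then $(C_{r_m})$ and $(L_{r_m})$ hold for all $m\ge0$. Moreover, for $m\ge1$, $R=r_{m+2}$, $|n|<R^4$ and any $s$, the ball $B_R$ contains at most $R^{\beta/8}$ sites which are $r_{m-1}$-bad for $\cL(s,n)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:init} starts the induction. Assume the two properties up to the scale $r_{m+1}$, and put $r=r_{m-1}$ and $R=r_{m+2}$. Lemma \ref{lem:collar} gives $(C_R)$.

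\emph{Counting the bad sites.} Let $|n|<R^4$. By $(C_r)$, the pair $(s_h,n_h)$ is $r$-resonant for every $r$-bad site $h$. There are no double resonances, so the bad sites of $B_R$ on definite fibers are within $r^2$ of each other. Thus they number at most $Cr^{2N}$.

Each of the other fibers carries at most $r^{N+1}$ bad sites. If $R\le c^{1/5}$, no fiber of $B_R$ is mixed, and there are at most $Cr^{4d}$ low ones. Otherwise $R>c^{b/5}$, by the choice of the scales. Then the low and mixed fibers number at most $C(cr^4)^d\le CR^{5d/b}r^{4d}$. Since $r\le R^{1/b^3}$ and $b$ is large, the total is at most $R^{\beta/8}$.

\emph{Proof of \eqref{LDT} at scale $R$.} If $n$ is not low, by $(C_R)$ it is enough to check \eqref{resmeas}. For definite $n$ this is Lemma \ref{lem:def} with $\xi'=\xi$. For mixed $n$ and $e^{R^\kappa}\le c^{1/20}$ it follows from Lemmas \ref{lem:slice} and \ref{lem:def}. For the remaining mixed fibers it is part of the definition of $\Xi_1(c)$. In the first two cases, replacing $W$ by $W^R$ moves the eigenvalues by at most $e^{-R}$.

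If $n$ is low, the set $\{s:|F(s,n)|\le C_1\e\}$ consists of two intervals of length at most $C\e$. We cut them into pieces of length $\e t_*$, and on each piece we apply Lemma \ref{lem:low} with $L(t)=\cL(s+\e t,n)$. By Lemma \ref{lem:collar}(b), the origin is $R$-perfect outside a set of measure $C\e e^{-2R^\kappa}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

Let $R=r_{m+2}$ and $k\in\cA_m$. Since $\#\cA_m\le e^{R^\kappa/2}$, it is enough to show that $k$ is $(R,1/8)$-good for $\xi\in\Xi_1(c)$ outside a set of measure $e^{-R^\kappa}$. We work in a cube $Q$ at scale $R$, with $n=Kk$ and $s=\Omega(\xi)\cdot k$. Note that $|k|\ge e^{3r_m^\beta}\ge R^2$.

If $n$ is not low, by $(C_R)$ we only have to estimate the set where $(s,n)$ is $R$-resonant. For definite $n$, we apply Lemma \ref{lem:def} on lines parallel to $Ak$, as in Lemma \ref{lem:double}. For mixed $n$, we apply Lemma \ref{lem:mixed} and Fubini's theorem, as in Lemma \ref{lem:shell}; the flow \eqref{flow} preserves the relation $s=\Omega\cdot k$. In both cases the measure is at most $R^Ce^{-R^\beta/2}$ in each cube, and we can sum over the cubes.

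Let $n$ be low. On lines parallel to $Ak$ we use the parameter $t=\xi\cdot Ak$, and we cut each line in $Q$ into pieces of parameter length $t_*$. We only need to consider pieces containing a point $\xi_0\in\Xi_1(c)$ with $|F_c(k)|\le1$. Let $L(t)$ be the operator $\cL(\Omega\cdot k,n)$, with potential $W^R$, at the point
\[
\xi(t):=\xi_0+t\,\frac{Ak}{Ak\cdot Ak}.
\]
It is holomorphic for $|t|\le20t_*$, since $C/|k|\le e^{-R^\vartheta}$. Moreover $\Omega(\xi(t))\cdot k=\Omega(\xi_0)\cdot k+\e t$. Hence on $B_{2R}$ the operator $L(t)$ differs from the shifted operator of the parameter $\xi_0$ by at most $CR^5/|k|+e^{-R}$, and \eqref{Lt} holds.

By Lemmas \ref{lem:ind} and \ref{lem:low}, $1_{B_R}L(t)$ has a right inverse of norm at most $e^{R^\beta/2}$, outside a fraction $e^{-2R^\kappa}$ of the piece. Up to a factor $2$, this persists when $W^R$ is replaced by $W$. If moreover $\xi(t)\in\Xi_1(c)$, Lemma \ref{lem:collar}(b) shows that $k$ is $R$-perfect. The excluded set has total measure at most $Ce^{-2R^\kappa}$. \qed

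\subsection{Comparison with the NLS operator}

Put $T_*:=e^{3r_1^\beta}$ and $r(k):=(\log|k|)^{b^3/\beta}$. For $k\in\cA_m$ we have $4r_{m+2}\le r(k)$. For $c\in[\e^{-2},\infty]$, we say that $\xi$ is \emph{regular} for $(c,W)$ if each site $k$ with $|k|\ge T_*$ has a real $g_k$, supported within distance $r(k)$ of $k$, such that
\[
\|g_k\|\le e^{r(k)},\qquad\|L_cg_k-\delta_k\|\le1/4 .
\]

\begin{corollary}\label{cor:reg}
Let $W_\infty$ be as in Theorem \ref{thm:lin}. There is $\Xi_2\subset\Xi_1$, with $|\Xi\setminus\Xi_2|\le C/r_0$, whose points are regular for $(\infty,W_\infty)$. If $W$ is admissible and satisfies \eqref{close}, the points of $\Xi_2$ which are not regular for $(c,W)$ form a set of measure at most $\exp(-(\log c)^{\kappa/2})$.
\end{corollary}

\begin{proof}
Suppose that $g$ is supported in $k+B_R$, with $q(k)=\pm1$, and apply Lemma \ref{lem:change} on $k+B_{2R}$. Outside this set we use the decay of the potential. We obtain $g'$ with
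\begin{equation}\label{transfer}
\|g'-g\|\le c_*^{-1/3}(\|g\|+2),\qquad\|L'g'-\delta_k\|\le\|Lg-\delta_k\|+C\big(c_*^{-1/3}+e^{-\sqrt R}\big)(\|g\|+2),
\end{equation}
provided $\|Lg-\delta_k\|\le1$ and $C(|k|+R)\le c_*^{1/10}$.

We first use the scales $r_m=r_0^{b^m}$. Let $\Xi_2$ be the set of $\xi\in\Xi_1$ such that, for all $m\ge1$ and with $R=r_{m+2}$, each $k\in\cA_m$ of charge $\pm1$ has a $g$ supported in $k+B_{2R}$ with $\|g\|\le2e^{R^\beta}$ and $\|L_\infty g-\delta_k\|\le1/6$. For fixed $m$, apply Theorem \ref{thm:lin} with $W=W_\infty$, then \eqref{transfer}, and let $c\to\infty$. We find that the $m$-th condition fails on a subset of $\Xi_1$ of measure at most $e^{-R^\kappa/2}$. This proves the first claim.

Now fix $c$ and $\xi\in\Xi_2$. Consider the $m$ with $r_{m+2}^\beta\le\frac14\log c$. The sites of $\cA_m$ with charge $\pm1$ satisfy the regularity condition for $(c,W)$ by \eqref{transfer}. The other sites of $\cA_m$ satisfy it because $|F_c(k)|\ge c^2$. For the remaining $m$ we use Theorem \ref{thm:lin}. Since $\kappa=\beta/4$, the excluded measure is at most $Ce^{-(\log c)^\kappa}+Ce^{-(\log c)^{1/4}/C}$.
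\end{proof}

\section{KAM theorem}

\subsection{The approximate inverse}

By Lemma \ref{lem:blocks} there are a closed set $\Xi_0\subset\Xi$ and a constant $X_*$, both independent of $\e$ and $c$, with the following properties. We have $|\Xi\setminus\Xi_0|\le\eta/2$. On $\Xi_0$, we have $\|M_\cC^{-1}\|\le X_*$ for every component $\cC$ meeting $\{|k|<T_*\}$; for $\cC_0$ the inverse is taken on even vectors. We denote by $C_*$ constants which may also depend on $T_*$ and $X_*$.

\begin{lemma}\label{lem:inv}
Let $c\in[\e^{-2},\infty]$ and $\rho\in[3/2,3]$. Let $\xi\in\Xi_0$ be regular for $(c,W)$, with $\|W-W^\circ\|_\rho\le\e^{1/2}$. There is a real linear map $Gf=\sum_kf(k)g_k$, preserving even sequences, such that $g_k$ is supported in $\{|x|\le2|k|+4N+2\}$ and
\[
\|g_k\|_\rho\le C_*e^{r(k)+\rho|k|^{1/2}},\qquad\|L_cGf-f\|_\rho\le\tfrac12\|f\|_\rho\quad\text{for even }f .
\]
Moreover, $L_c$ is injective on bounded even sequences.
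\end{lemma}

\begin{proof}
We choose $g_k$ for one site of each pair $\pm k$, and define the other one by reflection. Put $E_k:=L_cg_k-\delta_k$.

Let $|k|<T_*$. If $k\notin\cS$, then $|F_c(k)|\ge1/2$ and we take $g_k=\e\delta_k/F_c(k)$. If $k$ lies in a component $\cC$ of $\cS$, we use \eqref{correct} with $g_0=M_\cC^{-1}\delta_k$. For $k\in\cC_0$ we replace $\delta_k$ by $(\delta_k+\delta_{-k})/2$, both here and in $E_k$; this makes no difference when we act on, or pair with, even sequences. In all cases $\|E_k\|_\rho\le C_*\e^{1/2}$.

Let $|k|\ge T_*$ and take $g_k$ from the definition of regularity. We have $r(k)\le|k|^{1/10}$. The sites within $|k|^{1/4}$ of $k$ contribute at most $\frac38e^{\rho|k|^{1/2}}$ to $\|E_k\|_\rho$. At the other sites $|E_k|\le|W*g_k|$. There we use
\[
\sqrt{x+y}\le\sqrt x+\sqrt y-\tfrac12\min(\sqrt x,\sqrt y),
\]
which bounds their contribution by $C\exp(r(k)-|k|^{1/8}/4)\,e^{\rho|k|^{1/2}}$. Hence $\|E_k\|_\rho\le\frac12e^{\rho|k|^{1/2}}$ for all $k$, and the estimates follow.

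Finally, let $f$ be bounded and even, with $L_cf=0$. Then $|f(k)|=|\langle E_k,f\rangle|\le\frac14\sup|f|$ for all $k$, so $f=0$.
\end{proof}

\subsection{The Newton algorithm}

\begin{theorem}\label{thm:KAM}
There is a measurable $\cG\subset\Xi_0$, with $|\Xi\setminus\cG|\le\eta$, on which \eqref{D1} holds and such that:
\begin{itemize}
\item[(i)] for $\xi\in\cG$, the equation $\cF_\infty=0$ has a real even solution $U^\infty$ with $\|U^\infty-U^\circ\|_2\le\e^{1/2}$. The potential $W_\infty=3a_1U^\infty*U^\infty$ satisfies $\|W_\infty-W^\circ\|_2\le\e^{1/2}$, and $\xi$ is regular for $(\infty,W_\infty)$;
\item[(ii)] for each $c\ge\e^{-2}$, and for $\xi\in\cG$ outside a set of measure $\exp(-(\log c)^{\kappa/2})$, the equation $\cF_c=0$ has a real even solution $U$ with $\|U-U^\circ\|_2\le\e^{1/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
We put
\[
\e_\nu:=\e^{\frac34(\frac32)^\nu},\quad\ell_\nu:=\log\frac1{\e_\nu},\quad T_\nu:=\ell_\nu^3,\quad X_\nu:=e^{\ell_\nu^{\vartheta/2}},\quad\rho_0:=3,\quad\rho_{\nu+1}:=\rho_\nu-\frac1{2(\nu+1)^2}>2 .
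\]
Let $\gamma_0:=1$, and let $\gamma_{\nu+1}$ be a power of $2$ in $[X_\nu^{-2}/2,X_\nu^{-2}]$.

At stage $\nu$, the set $\Xi$ is partitioned into cubes of side $\gamma_\nu$, some of which are called \emph{active}. For each cube $Q$ we have an even sequence $U_\nu$, supported in $\{|k|\le3T_\nu\}$, real for real $\xi$, and holomorphic in the complex $\gamma_\nu/10$-neighborhood $Q^*$ of $Q$. If $Q$ is active, then $\|\cF_c(U_\nu)\|_{\rho_\nu}\le2\e_\nu$ on $Q^*$. We put $W_\nu:=3a_1U_\nu*U_\nu$ and write $L(\xi)$ for the corresponding linearized operator.

\smallskip
\emph{The step.} A subcube $Q'$ of side $\gamma_{\nu+1}$ of an active cube is declared active if, for some $\xi_0\in Q'$, there is a real linear map $G$ from even sequences on $\{|k|\le T_\nu\}$ to even sequences on $\{|k|\le3T_\nu\}$ with
\begin{equation}\label{accept}
\|Gf\|_{\rho_\nu}\le X_\nu\|f\|_{\rho_\nu},\qquad\|L(\xi_0)Gf-f\|_{\rho_\nu}\le\tfrac12\|f\|_{\rho_\nu}.
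\end{equation}
On all other cubes we put $U_{\nu+1}:=U_\nu$.

Let $Q'$ be active. By induction (see \eqref{Wnu} below), $\partial_\xi W_\nu$ is bounded on $Q'^*$. Also $|\partial_\xi(\e^{-1}F_c)|\le C|k|^2$. Since $CT_\nu^2\gamma_{\nu+1}X_\nu\le1/4$, the second bound in \eqref{accept} holds on all of $Q'^*$, with $3/4$ in place of $1/2$.

Let $P$ be the restriction to $\{|k|\le T_\nu\}$. We solve $PLGy=-P\cF_c(U_\nu)$ by a Neumann series and put $U_{\nu+1}:=U_\nu+Gy$. Then $\|y\|_{\rho_\nu}\le8\e_\nu$, and
\begin{align*}
\|U_{\nu+1}-U_\nu\|_{\rho_\nu}&\le8X_\nu\e_\nu\le\e_\nu^{9/10},\\
\|\cF_c(U_{\nu+1})\|_{\rho_{\nu+1}}&\le C\e_\nu e^{-(\rho_\nu-\rho_{\nu+1})\sqrt{T_\nu}}+CX_\nu^2\e_\nu^2\le\e_{\nu+1}.
\end{align*}
By Cauchy estimates, the $\xi$-derivative of the increment is at most $\e_\nu^{4/5}$ within distance $\gamma_{\nu+1}/20$ of $Q'$. Hence, within distance $\gamma_\nu/20$ of each cube of stage $\nu$,
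\begin{equation}\label{Wnu}
\|U_\nu-U^\circ\|_{\rho_\nu}+\|W_\nu-W^\circ\|_{\rho_\nu}+\|\partial_\xi(W_\nu-W^\circ)\|_{\rho_\nu}\le C\e^{3/5}.
\end{equation}

\smallskip
\emph{The limit potential.} The limit $U:=\lim U_\nu$ exists in $\|\cdot\|_2$ for \emph{all} $\xi\in\Xi$. We claim that $W:=3a_1U*U$ is admissible. Given $R$, take $W^R:=W_\nu$, with $\nu$ the least integer such that $C\e_\nu^{9/10}\le e^{-R}$. Either $\nu=0$ or $\ell_{\nu-1}\le2R$, and in both cases $\gamma_\nu/20\ge e^{-R^\vartheta}$. This proves the claim.

Now let $\xi\in\Xi_0$ be regular for $(c,W)$, and suppose that its cube is active at stage $\nu$ but not at stage $\nu+1$. Then $W(\xi)=W_\nu(\xi)$. Lemma \ref{lem:inv} with $\rho=\rho_\nu$ provides a map satisfying \eqref{accept} at $\xi_0=\xi$, because $C_*\exp((\log T_\nu)^{b^3/\beta})\le X_\nu$. This is a contradiction. So for such $\xi$ the cube stays active forever, and $\cF_c(U)=0$.

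\smallskip
\emph{The NLS.} We run the algorithm with $c=\infty$, starting from \eqref{U0} on the active cube $\Xi$. We obtain $U^\infty$ and an admissible potential $W_\infty$ supported in $\{|q|\le2\}$. With $\Xi_2$ from Corollary \ref{cor:reg}, we put $\cG:=\Xi_0\cap\Xi_2$. For $r_0$ large this proves (i).

\smallskip
\emph{The KG equation.} Let $\bar\nu\ge1$ be the largest $\nu$ with $\e_\nu\ge1/c$. Up to stage $\bar\nu$ we keep the cubes and the approximations of the NLS. On the cubes which are active at that stage, we replace $U_{\bar\nu}$ by
\[
U_{\bar\nu}-\e a_1F_c^{-1}(1-\Pi)(U_{\bar\nu}*U_{\bar\nu}*U_{\bar\nu}).
\]
Since $T_{\bar\nu}\le(\log c)^3$, we have $|F_c|\ge c^2$ on the support of the correction. So the correction is $O(c^{-2})$, and the new sequence satisfies
\[
\|\cF_c(U_{\bar\nu})\|_{\rho_{\bar\nu}}\le\e_{\bar\nu}+C\e^{-1}c^{-2}T_{\bar\nu}^2\le2\e_{\bar\nu}.
\]
Its support lies in $\{|k|\le9T_{\bar\nu}\}$ rather than in $\{|k|\le3T_{\bar\nu}\}$. This is harmless, since the step uses only that the support is finite.

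From this stage on we run the algorithm for $\cF_c$. The limit potential $W$ is admissible. Since $\e_{\bar\nu}<c^{-2/3}$, it satisfies $\|W-W_\infty\|\le C\e_{\bar\nu}^{9/10}\le c^{-1/2}$ on $\Xi$. For $\xi\in\cG$ the cube is active at stage $\bar\nu$, and it stays active if $\xi$ is regular for $(c,W)$. So (ii) follows from Corollary \ref{cor:reg}.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{main}}

Take $\cG$ from Theorem \ref{thm:KAM}, and define $\varphi_\xi$ by \eqref{ansatzNLS} with $U=U^\infty$. This gives (i). Let $\cG_c$ be the set of $\xi\in\cG$ such that $\Omega(\xi)$ has rationally independent components and $\cF_c=0$ has a real even solution with $\|U-U^\circ\|_2\le\e^{1/2}$. Then \eqref{measure} holds with $\varsigma=\kappa/2$.

Fix $\xi\in\cG_c$ and such a solution $U$. If $|k|\le c^{1/2}$ and $|q(k)|\ge3$, then $|F_c(k)|\ge c^2$. Using the equation at these sites, and the bound on $\|U\|_2$ at the sites with $|k|>c^{1/2}$, we get
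\begin{equation}\label{nongauge}
\|(1-\Pi)U\|_{3/2}\le C\e c^{-2}+Ce^{-c^{1/4}/2}\le C\e c^{-2}.
\end{equation}
Put $V:=\Pi U-U^\infty$. Subtracting $\cF_\infty(U^\infty)=0$ from $\Pi\cF_c(U)=0$ gives
\[
\|L_\infty V\|_{3/2}\le C\e^{-1}c^{-2}+C\|V\|_{3/2}^2 .
\]
We apply Lemma \ref{lem:inv} with $c=\infty$ and $\rho=3/2$. The operator $L_\infty G$ is invertible on even sequences in the norm $\|\cdot\|_{3/2}$. The map $G$ is bounded from $\|\cdot\|_{3/2}$ to $\|\cdot\|_1$. By injectivity, $V=G(L_\infty G)^{-1}L_\infty V$. Since $\|V\|_{3/2}^2\le\|V\|_1\|V\|_2\le2\e^{1/2}\|V\|_1$, we obtain
\[
\|V\|_1\le C_*\e^{-1}c^{-2}+C_*\e^{1/2}\|V\|_1,\qquad\text{hence}\qquad\|V\|_1\le C_*\e^{-1}c^{-2}.
\]

By \eqref{psi} and \eqref{ansatz},
\[
e^{\im c^2t}\psi_{c,\xi}=\sqrt{\frac\e2}\sum_kp(k)U(k)e^{\im(Kk\cdot x-(\Omega\cdot k-c^2)t)},\qquad p(k):=w(Kk)^{1/2}+w(Kk)^{-1/2}\,\frac{\Omega\cdot k}{c^2}.
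\]
We have $|p(k)|\le C|k|$ for all $k$, and $|p(k)-1-q(k)|\le C|k|^2c^{-2}$ if $q(k)=\pm1$. For $q(k)=1$ the phase is \emph{exactly} the one in \eqref{ansatzNLS}. Since $\varrho|Kk|^{1/2}\le|k|^{1/2}/2$, for every $t$ we get
\[
\nor{e^{\im c^2t}\psi_{c,\xi}(t)-\varphi_\xi(t)}\le C\sqrt\e\,\big(\|V\|_1+\|(1-\Pi)U\|_{3/2}+c^{-2}\big).
\]
This is the upper bound in \eqref{rate}.

For the lower bound take $k=3e_1$. Then $F_c(k)=-8c^2+O(1)$ and $(U*U*U)(k)=(\xi_1/2)^{3/2}+O(\e^{1/2})$. So $|U(k)|\ge\e/(Cc^2)$, while $p(k)=4+O(c^{-2})$. The components of $\Omega$ are rationally independent, so no other term of $e^{\im c^2t}\psi_{c,\xi}-\varphi_\xi$ has the time frequency $3\Omega_1-c^2$. Averaging in time against this frequency gives the lower bound. \qed

\subsection{Proof of Corollary \ref{cor}}

Bounded closed balls of $\|\cdot\|_2$ are compact in $\ell^1$. So the set of $(\xi,c)$ for which $\cF_c=0$ has a real even solution with $\|U-U^\circ\|_2\le\e^{1/2}$ is closed, and $\{(\xi,c):\xi\in\cG_c\}$ is measurable. For large integers $m$ put
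\[
f_m(\xi):=2^{-m}\big|\{c\in[2^m,2^{m+1}]:\xi\notin\cG_c\}\big| .
\]
By \eqref{measure}, $\sum_m\int_\cG f_m\,d\xi\le\sum_me^{-(m\log2)^\varsigma}<\infty$. Hence $f_m(\xi)\to0$ for almost every $\xi\in\cG$, which is the density statement. The convergence follows from \eqref{rate}. \qed

\appendix

\section{Generic sets and chains of singular sites}

\begin{lemma}\label{lem:gen}
The non generic $N$-tuples $(j_1,\dots,j_N)$ lie in the zero set of a nonzero polynomial on $\R^{dN}$.
\end{lemma}

\begin{proof}
Up to translation, finitely many sets $S$ occur in Definition \ref{generic}. Each has $N+1$ points in a hyperplane, so it contains a minimal affinely dependent subset $S'$. Let $(\mu_h)$ be the affine relation on $S'$. All $\mu_h$ are nonzero, and $\#S'\ge3$. It is enough to show that $\sum\mu_h|Kh|^2$ is a nonzero polynomial in $K$.

Choose $x,y\in S'$ distinct with $\mu_x+\mu_y\ne0$. Choose an affine function $f$ with $f(x)=1$ and $f=0$ on $S'\setminus\{x,y\}$. Then $f(y)=-\mu_x/\mu_y$, so $\sum\mu_hf(h)^2=\mu_x(\mu_x+\mu_y)/\mu_y\ne0$. Now take $K$ with one row equal to the linear part of $f$, and the other rows zero.
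\end{proof}

\begin{lemma}\label{lem:chain}
There is $C_0=C_0(d,N)$ with the following property. Assume \eqref{D3} and let $D\ge D_0(\cJ)$. A sequence of distinct singular sites of $\cL(s,n)$, with steps at most $D$ and at most $D$ sites on each fiber, has at most $D^{C_0}$ terms.
\end{lemma}

\begin{proof}
In this proof exponents depend only on $d$ and $N$. Multiplicative constants are absorbed into powers of $D$.

Let $p$ be a large integer and put $L_i:=\lceil D\rceil^{p^i}$. Suppose that the chain has at least $L_N$ steps. For $0\le i\le N$, consider the least dimension of the subspace of $\R^N$ spanned by $L_i$ consecutive steps. It is nondecreasing in $i$ and lies in $[1,N]$, so it takes the same value for some $i$ and $i+1$. Hence there is a block $I$ of $L_{i+1}$ steps, spanning a space $E$, such that any $L_i$ consecutive steps of $I$ span $E$. Put $\ell:=DL_i$, and choose a basis $v_1,\dots,v_g$ of $E$ among the steps.

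The function $h\mapsto F_h$ is a quadratic polynomial. Its quadratic part is given by the bilinear form
\[
\cB(v,v'):=Kv\cdot Kv'-c^{-2}(\Omega\cdot v)(\Omega\cdot v').
\]
Put $\Theta:=1$ if all sites of the chain have the same charge, and $\Theta:=c^2$ otherwise. If $h$ and $h+v$ are sites of $I$ at most $L_i$ steps apart, then $|dF_h(v)|\le2+|\cB(v,v)|\le\Theta\ell^C$. For each $h$, these integer vectors $v$ span $E$. By Cramer's rule, $|dF_h(v_a)|\le\Theta\ell^C$ for all $a$. Subtracting, for any two sites $h,h'$ of $I$ we get
\begin{equation}\label{Bbound}
|\cB(h-h',v_a)|\le\Theta\ell^C,\qquad h-h'\in E .
\end{equation}
If we show that $|K(h-h')|\le\ell^C$, then counting fibers gives $L_{i+1}\le L_i^{C'}$. This is a contradiction for $p>C'$. We now distinguish three cases.

\emph{Case 1: a single charge, and $c\ge DL_N$.} Here $\Omega$ can be replaced by $\omega$ in $\cB$, and \eqref{Bbound} gives $|K(h-h')\cdot Kv_a|\le\ell^C$. The vector $K(h-h')$ lies in the span of the integer vectors $Kv_a$, so $|K(h-h')|\le\ell^C$. Thus there is an exponent $C_2$ such that, if $c\ge D^{C_2+1}$, a chain with a single charge has at most $D^{C_2}$ terms.

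\emph{Case 2: $c\le D^{C_3}$,} with $C_3$ to be fixed in Case 3. Put $\tau_a:=\Omega\cdot v_a/c$. Keep only a subfamily of the $v_a$ for which the vectors $(\tau_a,Kv_a)$ form a basis of the image of $E$ in $\R^{1+d}$. With $\mathsf N:=(Kv_a\cdot Kv_{a'})$, we have
\[
c^2\det\big(\cB(v_a,v_{a'})\big)=c^2\det\mathsf N-(c\tau)^T\operatorname{adj}(\mathsf N)(c\tau).
\]
This is an expression of the form \eqref{D3}, with $|p|\le D^C$. Its coefficients are not all zero. This is clear if $\det\mathsf N\ne0$. Otherwise $\ker\mathsf N$ is spanned by one vector $z$, the matrix $\operatorname{adj}\mathsf N$ is a positive multiple of $zz^T$, and $\tau\cdot z\ne0$ by linear independence. So the determinant has modulus at least $c^{-4}D^{-C}$. Now \eqref{Bbound} gives $|K(h-h')|\le(c\ell)^C\le\ell^{C''}$, as required.

\emph{Case 3: $c>D^{C_3}$.} By \eqref{same}, the first $c^{1/2}/D$ terms of the chain have at most two charges. By Case 1, a run of terms with one charge has length at most $D^{C_2}$. So, among these first terms, those with a given charge form a chain with steps at most $D^{C_2+2}$. By Case 1 again, there are at most $2D^{C_2(C_2+2)}$ such terms in all. If $C_3$ is large, both uses of Case 1 are allowed and this number is smaller than $c^{1/2}/D-1$. It therefore bounds the length of the whole chain.
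\end{proof}

\section{Some auxiliary estimates}

\begin{lemma}\label{lem:compl}
For $r\ge r_0$, the estimate \eqref{LDT} implies $(L_r)$.
\end{lemma}

\begin{proof}
Put $Y:=e^{r^\beta}$ and
\[
\Phi(s):=\min_{g\in\R^{B_r}}\Big(\|\cL(s,n)g-\delta_0\|_{\ell^2}^2+Y^{-2}\|g\|_{\ell^2}^2\Big).
\]
By Cramer's rule, $\Phi$ is a rational function of degree at most $Cr^N$, without real poles. If the origin is $r$-perfect, then $\Phi\le2Y^{-2/3}$.

Conversely, suppose that $\Phi\le2Y^{-2/3}$. Then the minimizer has $\|g\|\le Cr^NY^{2/3}\le Y$. The $\ell^1$ norm of $\cL g-\delta_0$ is at most $Cr^NY^{-1/3}$ on $B_{2r}$, and at most $CYe^{-\sqrt r}$ outside. So the origin is $r$-good.

Thus $\{s:|F(s,n)|\le C_1\e,\ \Phi(s)>2Y^{-2/3}\}$ contains the bad values of $s$ and is contained in the set in \eqref{LDT}. It is a union of at most $Cr^N$ intervals.
\end{proof}

The last lemma compares two values $c,c'\in[\e^{-2},\infty]$, not both infinite. Put $c_*:=\min(c,c')$. Let $\Lambda\subset\Z^N$ be finite. To each $h\in\Lambda$ attach an odd integer $q_h$, a real number $\sigma_h$ and a fiber $n_h$, with $|\sigma_h|,|n_h|\le c_*^{1/10}$. Let $\Pi$ be the restriction to $\{q_h=\pm1\}$, and let $L$ be the matrix on $\Lambda$ given by
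\[
\e^{-1}F(c^2q_h+\sigma_h,n_h)+W*{}.
\]
For $c=\infty$, we mean the matrix $\e^{-1}(|n_h|^2-2q_h\sigma_h)+W*$ on the range of $\Pi$. Define $L'$ in the same way from $c'$ and $W'$, with $F'$ the corresponding symbol.

\begin{lemma}\label{lem:change}
Assume $\|W\|\le C$ and $\|W-W'\|\le c_*^{-1/2}$. For each $v$ there is $v'$ such that
\[
\|v'-v\|+\|L'v'-\Pi Lv\|\le c_*^{-1/3}\big(\|v\|+\|Lv\|\big),
\]
both in the $\ell^1$ norm and in the $\ell^2$ norm.
\end{lemma}

\begin{proof}
If $q_h=\pm1$, the diagonal entries of $L$ and $L'$ differ by at most $\|W-W'\|+\e^{-1}c_*^{-9/5}\le2c_*^{-1/2}$. At the other sites $|F|\ge c^2$ and $|F'|\ge c'^2$. Hence $\|(1-\Pi)v\|\le Cc^{-2}(\|v\|+\|Lv\|)$. Put
\[
v':=\Pi v-\e F'^{-1}(1-\Pi)1_\Lambda(W'*\Pi v),
\]
or $v':=\Pi v$ if $c'=\infty$. Then $\|v'-\Pi v\|\le Cc'^{-2}\|v\|$ and $\|(1-\Pi)L'v'\|\le Cc'^{-2}\|v\|$. Finally, $\|\Pi L'v'-\Pi Lv\|\le Cc_*^{-1/2}(\|v\|+\|Lv\|)$.
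\end{proof}

\end{document}
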